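# Stable lattices of single-species droplets in a strongly dipolar mixture: existence and sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a strongly dipolar binary condensate supports stable arrays of droplets, each formed of one species. We consider two species with the same mass, dipole moment and intraspecies scattering length $a$, and keep the complete two-component Lee-Huang-Yang interaction. In sufficiently weak harmonic traps the arrays exist for any number $K$ of droplets, for all $2^K$ assignments of species to sites, and for any interspecies scattering length $a_{12}>a$. The threshold is sharp. For $0\le a_{12}\le a$, in any trap, one species is at least as dense as the other at every point of every stable real state. This includes the value $a_{12}=a$, at which such arrays were reported numerically for $^{164}$Dy-$^{162}$Dy. For that case we also bound the effect of the isotopic mass difference.

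## I. Introduction

Bose-Einstein condensates of magnetic atoms form self-bound droplets when the dipolar length $a_{\rm dd}$ exceeds the scattering length [1]. Collapse is prevented by the Lee-Huang-Yang (LHY) interaction [2]. Confinement along the dipoles makes large droplets divide into crystals [3], and two-dimensional supersolid arrays have been observed [4]. Condensed $^{162}$Dy-$^{164}$Dy mixtures with tunable miscibility are now available [5].

The LHY energy of a dipolar mixture was obtained in Ref. [6]. Simulations based on it have found alternating-domain supersolids and arrays of immiscible droplets [7]. Halder, Das and Majumder [8] located the miscibility boundary of a symmetric mixture numerically near $a_{12}=a$. The droplets of their balanced immiscible crystals contain both species, stacked along the dipoles.

Adhikari [9] reported a different kind of state, in which each lattice site holds one species. The evidence was imaginary-time propagation for selected arrangements of 6 to 25 droplets at $a_{12}=a=80a_0$, with the LHY term kept only within each species. Rigorous existence results for the LHY-corrected equation [10] concern one component. To our knowledge none of them produces an array of droplets.

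In this paper we establish such states analytically, with the complete LHY interaction, for any droplet number and any arrangement of the species. We prove that they are stable and find the exact condition on $a_{12}$. That condition excludes the value used in Ref. [9].

Several ideas are borrowed:

- The one-dimensional energy of a slender magnetized domain is due to Knüpfer, Muratov and Stantejsky [11]. Our version adds a trap and a diffuse interface, and allows the state to fragment.
- Minimizing the energy per atom follows Frank and Lieb [12].
- The reduction of distant droplets to point particles follows work on the liquid drop model [13].
- The construction of local minimizers follows Kohn and Sternberg [14].
- Theorem 1 is related to uniqueness results for miscible nondipolar mixtures [15].

Section II defines the model. Section III treats $a_{12}\le a$ and then constructs the lattices for $a_{12}>a$. Section IV summarizes the results and their limits.

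## II. Mean-field model with the complete LHY interaction

We take equal masses, as in Ref. [8], except in Proposition 1, and set $\hbar=m=1$. Let $\Psi=(\psi_1,\psi_2)$, $n_i=|\psi_i|^2$, $n=n_1+n_2$ and $N_i=\int n_i$. The couplings are $g=4\pi a$, $g_{12}=4\pi a_{12}$ and $g_{\rm dd}=4\pi a_{\rm dd}$, with $0<a<a_{\rm dd}$ and $a_{12}\ge0$. Put
$$G=g_{\rm dd}-g>0,\qquad \delta=g_{12}-g,\qquad \beta=3g_{\rm dd}.$$
The energy is
$$E[\Psi]=\int\Big[\tfrac12|\nabla\Psi|^2+\tfrac12(\omega_\rho^2\rho^2+\omega_z^2z^2)n+w(n_1,n_2)\Big]d{\bf r}+\frac\beta2D(n,n),\tag{1}$$
$$w=-\tfrac12Gn^2+\delta\,n_1n_2+e_{\rm LHY},\qquad D(f,f')=\int\frac{d{\bf k}}{(2\pi)^3}\frac{k_z^2}{k^2}\,\overline{\hat f}\,\hat f'.$$
We have $0\le D(f,f)\le\|f\|^2$, where $\|\cdot\|$ is the $L^2$ norm. Between separated supports, $D$ has the kernel $(1-3\cos^2\theta)/(4\pi|{\bf r}-{\bf r}'|^3)$.

With the usual real-part prescription, the complete LHY energy density is [6]
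$$e_{\rm LHY}=\frac{8}{15\pi^2}\int_0^1du\sum_\pm[\kappa_\pm]_+^{5/2},\qquad \kappa_\pm=\tfrac12\Big[Un\pm\sqrt{U^2n^2+4\delta(2U+\delta)n_1n_2}\Big].\tag{2}$$
Here $U=g+g_{\rm dd}(3u^2-1)$ and $[x]_+=\max(x,0)$. For one species, $w$ reduces to
$$w_0(n)=-\tfrac12Gn^2+\tfrac25\gamma n^{5/2},\qquad\gamma=\tfrac{128}{3}\sqrt{\pi a^5}\,Q_5(a_{\rm dd}/a),$$
with $Q_5(s)=\int_0^1[1-s+3su^2]_+^{5/2}du$. The *truncated* model of Ref. [9] replaces Eq. (2) by $\frac25\gamma(n_1^{5/2}+n_2^{5/2})$.

Stationary states solve $H_i\psi_i=\mu_i\psi_i$. Here $H_i=-\frac12\nabla^2+V_i$, and $V_i$ is the sum of the trap, the common dipolar potential and $\partial w/\partial n_i$. Below, $c$ and $C$ denote positive constants that may change from line to line.

**Lemma 1.** *Regard $w$, with Eq. (2), as a function of $n$ and $Y=n_1n_2$. Then $\partial w/\partial Y=\delta\,\Gamma$ with $\Gamma\ge1$.*

*Proof.* Differentiation gives
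$$\Gamma=1+\frac4{3\pi^2}\int_0^1(2U+\delta)\,\mathcal H\,du,\qquad \mathcal H=\frac{[\kappa_+]_+^{3/2}-[\kappa_-]_+^{3/2}}{\kappa_+-\kappa_-}\ge0 .$$
The $\kappa_\pm$ are the eigenvalues of $U{\bf v}{\bf v}^T+\delta\sqrt{n_1n_2}\,\sigma_x$, where ${\bf v}=(\sqrt{n_1},\sqrt{n_2})$ and $\sigma_x$ is the Pauli matrix. Both are therefore nondecreasing in $u$. So is $\mathcal H$, being a divided difference of a convex function.

Since $\int_0^1U\,du=g$, Chebyshev's integral inequality gives $\int(2U+\delta)\mathcal H\ge(g+g_{12})\int\mathcal H\ge0$. ∎

It follows that
$$V_1-V_2=-\delta\,\Gamma\,(n_1-n_2),\qquad\qquad w\ge w_0(n)+\delta\,n_1n_2\quad\text{if }\delta>0.\tag{3}$$

## III. Analytical results

### A. No segregation for $a_{12}\le a$

**Theorem 1.** *Let $0\le a_{12}\le a$ and $0<N_1\le N_2$, in either the complete or the truncated model, with any $\omega_\rho,\omega_z>0$. Every stationary state with nonnegative components satisfies $n_1\le n_2$ at every point, and $n_1\equiv n_2$ if $N_1=N_2$. A real stationary state in which a component changes sign is not a local minimizer of $E$.*

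*Proof.* In both models $(n_1-n_2)(V_1-V_2)\ge0$. For the complete model this follows from Eq. (3). For the truncated one it follows from $V_1-V_2=-\delta(n_1-n_2)+\gamma(n_1^{3/2}-n_2^{3/2})$.

A nonnegative eigenfunction of $H_i$ is its ground state, which is simple and strictly positive. Label the species for the moment so that $\mu_1\le\mu_2$. Then
$$(H_1-\mu_1)(\psi_1-\psi_2)=-(V_1-V_2+\mu_2-\mu_1)\psi_2 .$$
Testing with $v=[\psi_1-\psi_2]_+$ gives $\langle v,(H_1-\mu_1)v\rangle\le0$, so $v$ is a multiple of $\psi_1$. Either $v\equiv0$ or $v>0$ everywhere. In both cases the densities are ordered, and the atom numbers fix the order.

If a real $\psi_i$ changes sign, $H_i$ has a real normalized eigenfunction $f\perp\psi_i$ with eigenvalue $\mu'<\mu_i$. Replacing $\psi_i$ by $\psi_i\cos t+{\rm i}\sqrt{N_i}f\sin t$ preserves $N_i$ and changes $E$ by $N_i(\mu'-\mu_i)t^2+o(t^2)<0$. ∎

Thus, for equal masses, species 1 cannot occupy any site alone. This excludes all the patterns of Ref. [9] as stable real states.

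We next restore the masses $m_1>m_2$ in the truncated model, with all scattering lengths equal to $a$, as in Ref. [9]. Let $\gamma_i$ be the two LHY coefficients, and put $N=N_1+N_2$, $\nu_i=N_i/N$ and $f=\nu_2n_1-\nu_1n_2$. Define
$$\mathcal S=\frac{\int(\gamma_1n_1^{3/2}-\gamma_2n_2^{3/2})f}{\int(\nu_2\gamma_1n_1^{5/2}+\nu_1\gamma_2n_2^{5/2})}.$$
This equals 1 when the species do not overlap and 0 when the composition is uniform.

**Proposition 1.** *Let $\Delta=m_1/m_2-1$. The kinetic, trap, contact and LHY energies of any nonnegative stationary state obey*
$$\mathcal S\le\frac{2\Delta}{5}\,\frac{\max\nu_i}{\min\nu_i}\,\frac{E_{\rm kin}+E_{\rm trap}+E_{\rm con}}{E_{\rm LHY}}.\tag{4}$$

*Proof.* Use $\sqrt{\nu_in}$ as a trial function for $H_i\ge\mu_i$ and sum over $i$. Since $|\nabla\sqrt n|\le|\nabla\Psi|$, this gives $\int(V_1-V_2)f\le\nu_2\Delta E_{\rm kin}$. The dipolar potential cancels in
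$$V_1-V_2=\gamma_1n_1^{3/2}-\gamma_2n_2^{3/2}+\tfrac12m_2\Delta(\omega_\rho^2\rho^2+\omega_z^2z^2)-\frac{2\pi a\Delta}{m_1}n .$$
Now use $-\nu_1n_2\le f\le\nu_2n_1$ and $E_{\rm con}=2\pi a\int n(n_1/m_1+n_2/m_2)$. The numerator of $\mathcal S$ is then at most $\Delta(\nu_2E_{\rm kin}+\nu_1E_{\rm trap}+\nu_2E_{\rm con})$. The denominator is at least $\frac52E_{\rm LHY}\min\nu_i$. ∎

For Ref. [9], $\Delta=1/81$ and the prefactor in Eq. (4) is at most $1/101$. Define a mean density by $N\bar n^{3/2}=\sum_i\int n_i^{5/2}$. Hölder's inequality gives $E_{\rm con}\le4\pi a\bar nN/m_2$. The dipolar energy is at least $-1.635E_{\rm con}$, so $E_{\rm kin}+E_{\rm trap}+E_{\rm con}\le E+1.635E_{\rm con}$.

Take $\omega_z=2\pi\times167$ Hz and $\bar n=5\times10^{20}\,{\rm m}^{-3}$, about one eighth of the bulk liquid density. Using $Q_5>5$ we get $E_{\rm LHY}>0.72N\hbar\omega_z$ and $E_{\rm con}<10N\hbar\omega_z$. The resulting bound improves as $\bar n$ grows. Hence **every nonnegative stationary state at least this dense with $E\le18N\hbar\omega_z$ has $\mathcal S<1/2$**, at the true isotopic masses.

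### B. Droplet lattices for $a_{12}>a$

From now on we use the complete model. For $K$ distinct points $x=(x_1,\dots,x_K)$ of the plane, let
$$W(x)=\frac12\sum_j|x_j|^2+\sum_{i<j}\frac1{|x_i-x_j|^3}.$$
A *stable cluster* is a compact set $\mathcal C$ of configurations on which $W$ has a constant value $W_{\mathcal C}$, with $W_{\mathcal C}<W<\infty$ on $\overline{\mathcal O}\setminus\mathcal C$ for some bounded open $\mathcal O\supset\mathcal C$.

Stable clusters exist for every $K$. The set of global minimizers of $W$ is compact and semialgebraic, so it has finitely many connected components, and each is a stable cluster.

**Theorem 2.** *Let $\omega_z>0$ be below a bound depending only on $a$ and $a_{\rm dd}$. There are $N_*>0$ and $\mu_*<0$ with the following property.*

*Choose any $a_{12}>a$, any $K$, any stable cluster $\mathcal C$, and any species labels $\tau_1,\dots,\tau_K\in\{1,2\}$. Let $N_i$ be $N_*$ times the number of labels equal to $i$, and put*
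$$\ell=(3a_{\rm dd}N_*/\omega_\rho^2)^{1/5}.$$
*Then, for all sufficiently small $\omega_\rho>0$:*

*(a) $E$ has a nonempty, compact, orbitally stable set $\mathcal M$ of local minimizers at fixed $N_1,N_2$. This set contains nonnegative stationary states.*

*(b) As $\omega_\rho\to0$, every $\Psi\in\mathcal M$ is within $o(1)$ in $L^2$ of a sum of $K$ self-bound droplets. Droplet $j$ consists of $N_*$ atoms of species $\tau_j$ and is centred at $\ell x_j$, where $x$ approaches $\mathcal C$. Moreover,*
$$E=KN_*\mu_*+N_*\omega_\rho^2\ell^2\,[W_{\mathcal C}+o(1)],\qquad\int n_1n_2=o(\ell^{-3}).\tag{5}$$

*(c) At fixed $\omega_\rho$, local minimizers near $\mathcal M$ persist under sufficiently small changes of the two masses, the couplings, the trap frequencies and the nonzero $N_i$. They also persist under changes of $w$ by a sufficiently small multiple of $n^2+n^{5/2}$.*

Orbital stability means that any solution which is continuous in the energy space, conserves $E,N_1,N_2$, and starts near $\mathcal M$ remains near $\mathcal M$.

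*Example: the seven-droplet triangular lattice.* The centred hexagon of radius $r$ is a critical point of $W$ when $r^5=k\equiv6+1/\sqrt3+3/16$. With distances $d$ in units of $r$, its Hessian is proportional to
$$k\sum_j|u_j|^2+\sum_{i<j}d_{ij}^{-5}(12u_\parallel^2-3u_\perp^2),$$
where $u_\parallel,u_\perp$ are the components of $u_i-u_j$ along and across the bond.

Give the ring site at angle $\theta$ the radial displacement $Ae^{{\rm i}l\theta}$ and the tangential displacement $-{\rm i}Be^{{\rm i}l\theta}$. With $\varphi=p\pi/6$, the form per ring site is
$$(k+12)A^2+(k-3)B^2+2\sum_{p=1}^5\frac{12(A\cos l\varphi\sin\varphi+B\sin l\varphi\cos\varphi)^2-3(A\sin l\varphi\cos\varphi+B\cos l\varphi\sin\varphi)^2}{(2\sin\varphi)^5}.$$
Only $l=\pm1$ couples to the central site. Measuring displacements from that site and minimizing over its motion subtracts $\frac37k(A-B)^2$. For $|l|=0,1,2,3$ the matrices are, to one decimal,
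$$\begin{pmatrix}33.8&0\\0&0\end{pmatrix},\quad\begin{pmatrix}23.0&10.1\\10.1&8.0\end{pmatrix},\quad\begin{pmatrix}16.2&6.3\\6.3&30.3\end{pmatrix},\quad\begin{pmatrix}12.1&0\\0&39.2\end{pmatrix}.$$
The one zero eigenvalue is exact and corresponds to rigid rotation. All others are positive. The rotations of the hexagon therefore form a stable cluster, and Theorem 2 applies to all 128 assignments of species.

The main difficulty in proving Theorem 2 is that atoms can tunnel between droplets of the same species. We must show that such a transfer does not lower the energy.

### C. A preferred atom number

Let $E_0[\psi]$ be Eq. (1) for one species at $\omega_\rho=0$, and let $e(N)$ be its infimum at $\|\psi\|^2=N$. Rescaling the amplitude shows that $e$ is continuous.

**Proposition 2.** *For small $\omega_z$ there are $0<N_*<\bar N$ and $\mu_*<0$ such that $e(N)\ge\mu_*N$ for $0<N\le\bar N$. Equality holds at $N_*$, and the inequality is strict for $N<N_*$.*

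We first solve a one-dimensional problem. For $\epsilon\ge0$, take $\xi\ge0$ in $H^1(\mathbb R)$ with $\lambda=\xi+\epsilon\xi'\ge0$ and mass $M=\int\xi=\int\lambda>0$. Define
$$J_\epsilon=\int\big[\min(\sqrt\lambda,\lambda/\epsilon)+\xi'^2+z^2\lambda\big]dz,\qquad j_*=\inf J_0/M ,$$
where the first term is $\sqrt\lambda$ at $\epsilon=0$.

**Lemma 2.** *The infimum $j_*$ is attained, and all minimizers have the same mass $M_*$. If $\epsilon\to0$ along a sequence with $\limsup J_\epsilon/M\le j_*$, then $J_\epsilon/M\to j_*$ and $M\to M_*$.*

*Proof.* Suppose $J_\epsilon\le AM$. Then $\sup\xi^{3/2}\le\frac32\int\sqrt\xi\,|\xi'|\le CM$. Half of the mass lies in $|z|\le\sqrt{2A}$, so $M\le C\sup\xi\le CM^{2/3}$. Thus $M$ is bounded above.

For a lower bound, put $t=\max(2\sup\xi,\epsilon)$. Where $\lambda\le t$, we have $\lambda\le(\sqrt t+\epsilon)\min(\sqrt\lambda,\lambda/\epsilon)$. Where $\lambda>t$, we have $\lambda\le2\epsilon\xi'$ and hence $\lambda\le\lambda^2/t\le4\epsilon\xi'^2$. Integration gives $1\le A(\sqrt t+5\epsilon)$. For small $\epsilon$ this bounds $\sup\xi$, and hence $M$, away from zero.

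Along a subsequence, $\xi$ converges locally uniformly and weakly in $H^1$, and $\lambda-\xi\to0$ in $L^2$ and almost everywhere. The bound on $\int z^2\lambda$ prevents loss of mass. By Fatou's lemma, the limit has $J_0\le\liminf J_\epsilon$. This proves everything except the uniqueness of the mass.

By symmetric rearrangement, a minimizer may be taken even and nonincreasing in $|z|$. Write $M=\nu^5$, use $t=(2/M)\int_0^z\lambda$ as the variable, and put $p(t)=\lambda^{3/2}/M$. Then
$$\frac{J_0}M=\int_0^1\Big[\nu^{-5/3}p^{-1/3}+\frac{16}9\dot p^2+\frac14\Big(\int_0^t\nu^{5/3}p^{-2/3}dt'\Big)^2\Big]dt .$$
Conversely, any $\nu>0$ and any $p$ that is positive on $[0,1)$, vanishes at 1 and makes this finite define an admissible profile.

All three terms are jointly convex in $(\nu,p)$, and the first is strictly convex. Two minimizers therefore have the same $\nu$. ∎

*Proof of Proposition 2.* The ratio $w_0(n)/n$ has its minimum $\mu_\infty=-Gn_s/6$ at $n_s=(5G/6\gamma)^2$. With $\chi=\sqrt{n/n_s}$,
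$$P(n)\equiv w_0(n)-\mu_\infty n=|\mu_\infty|\,n\,(1-\chi)^2(1+2\chi)\ge0 .$$
Define the surface tension $\sigma=\int_0^{\sqrt{n_s}}\sqrt{2P(t^2)}\,dt$, and set
$$c_0=2\sigma\sqrt{\frac\pi{n_s}},\qquad\Lambda=\frac14\ln\frac1{\omega_z},\qquad R^4=\frac{8\pi c_0^2}{\beta\Lambda\omega_z^2},\qquad L^2=\frac{\beta\Lambda R^3}{4\pi c_0}.$$
As $\omega_z\to0$, we have $R\to\infty$ and $L/R\propto e^\Lambda\Lambda^{3/8}$. These scales satisfy
$$c_0RL=\frac{\beta\Lambda R^4}{4\pi L}=\frac12\omega_z^2R^2L^3.\tag{6}$$

*Step 1: dipolar lower bound.* Set $r_1=R\Lambda^{1/8}$ and $b=r_1e^\Lambda$. Then $\epsilon\equiv b/L\propto\Lambda^{-1/4}\to0$, while $R\epsilon\to\infty$.

Tile the plane by squares $S$ of side $r$. Let $\langle\cdot\rangle$ denote the average over the position and orientation of the tiling and over $\ln r\in[\ln r_1,\ln b]$. Put $\lambda_S(z)=\int_Sn\,d^2\rho$. Let $\xi_S\ge0$ be its convolution with $b^{-1}e^{-z/b}1_{z>0}$, so that $\xi_S+b\xi_S'=\lambda_S$.

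We use a decomposition of Fefferman–de la Llave type [16]. For a transverse wave vector ${\bf q}$, let
$$\mathcal K(q)=\frac1{2\pi}\int_{r_1}^{b}\frac{dr}{r^3}\,\overline{|\hat1_S({\bf q})|^2},$$
where the bar averages over orientations. By scaling and Plancherel's theorem, the same integral over all $r>0$ equals $q^{-2}$. Also $|\hat1_S|\le r^2$, so $\mathcal K\le\min(q^{-2},b^2)$. Therefore
$$\frac{k_z^2}{k_z^2+q^2}\ge\frac{k_z^2\,\mathcal K(q)}{1+b^2k_z^2},\qquad\text{which gives}\qquad D(n,n)\ge\frac\Lambda{2\pi}\Big\langle\sum_S\int\xi_S'^2\,dz\Big\rangle.\tag{7}$$

*Step 2: surface lower bound.* We may take $\psi\ge0$. Following Modica [17], let $v=\int_0^{\min(\psi,\sqrt{n_s})}\sqrt{2P(t^2)}\,dt$. Then $|\nabla v|\le\frac12|\nabla\psi|^2+P$ and $v\le Cn$. On each slice put
$$B_S(z)=\int_S\big(\tfrac12|\nabla\psi|^2+P\big)d^2\rho+\oint_{\partial S}v .$$
The sharp planar Sobolev inequality $\int|\nabla f|\ge2\sqrt\pi\|f\|$, applied to $v1_S$, gives $B_S^2\ge4\pi\int_Sv^2$.

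Fix a small $\vartheta>0$. Pointwise,
$$n_sv^2/\sigma^2\ge(1-\vartheta)n-C_\vartheta P ,$$
because $v\to\sigma$ as $n\to n_s$, while $P\ge cn$ away from $n_s$. Hence $B_S^2/c_0^2+C_\vartheta B_S\ge(1-\vartheta)\lambda_S$, and so
$$B_S\ge\min\big\{c_0\sqrt{(1-2\vartheta)\lambda_S},\ \vartheta\lambda_S/C_\vartheta\big\}.\tag{8}$$
The boundary terms added in $B_S$ have total average $\langle4/r\rangle\int v\le CN/r_1=o(N/R)$.

*Step 3: summation over squares.* Measure $z$ in units of $L$, and $\lambda_S,\xi_S$ in units of $R^2$. The rescaled masses $M_S$ sum to $M=N/(R^2L)$. Equations (6)–(8) and $R\epsilon\to\infty$ give, uniformly in $\psi$,
$$\frac{E_0[\psi]}N\ge\mu_\infty+\frac{c_0}R\Big[\frac{\sqrt{1-2\vartheta}}M\Big\langle\sum_SJ_\epsilon[\xi_S]\Big\rangle-o(1)\Big].$$
Fix $0<\alpha<M_*/4$. By Lemma 2, every square has $J_\epsilon\ge(j_*-o(1))M_S$. A square with $|M_S-M_*|\ge\alpha/2$ has $J_\epsilon\ge(j_*+c_\alpha)M_S$, for some $c_\alpha>0$.

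Suppose $M\le\frac32M_*$ and $|M-M_*|\ge\alpha$. At most one square can have $|M_S-M_*|<\alpha/2$. If there is one, the other squares hold mass at least $\alpha/2$. In either case a fraction at least $\alpha/(3M_*)$ of the mass pays the extra cost $c_\alpha$. Choosing $\vartheta$ small, we obtain for these $N$
$$e(N)/N\ge\mu_\infty+(j_*+c'_\alpha)\,c_0/R,\qquad c'_\alpha>0.\tag{9}$$

*Step 4: upper bound.* Truncate and mollify a minimizer of Lemma 2. This gives a smooth, compactly supported $\bar\lambda\ge0$ with $J_0$ and mass arbitrarily close to their optimal values. Its square root is Lipschitz, as for any such function.

Define the radius $\varrho(z)$ by $\pi n_s\varrho^2=R^2\bar\lambda(z/L)$, so that $|\varrho'|\le CR/L$. Take $\psi=\Theta(\varrho(z)-\rho)$. Here $\Theta$ increases from 0 to $\sqrt{n_s}$ on a fixed interval starting at 0, and $\int[\frac12\Theta'^2+P(\Theta^2)]$ is arbitrarily close to $\sigma$.

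The atom number, the surface energy and the trap energy then reproduce the mass and the first and third terms of $J_0$, up to arbitrarily small relative errors.

For the dipolar term, let $\tilde n({\bf q},z)$ be the transverse Fourier transform of $n$. We split the $q$ integral into three ranges:

- For $q<1/L$, the bound $k_z^2/k^2\le1$ gives a contribution $O(R^4/L)$.
- For $1/L<q<1/R$, use $k_z^2/k^2\le k_z^2/q^2$. Since $\partial_zn$ has one sign on each slice, $|\partial_z\tilde n|\le R^2|\bar\lambda'|/L$. The contribution is at most $\frac{\ln(L/R)}{2\pi}\frac{R^4}L\int\bar\lambda'^2$.
- For $q>1/R$, the Bessel bound $|{\rm J}_0(x)|\le x^{-1/2}$ gives $|\partial_z\tilde n|\le C(R^2/L)(qR)^{-1/2}$. The contribution is $O(R^4/L)$.

As $\ln(L/R)/\Lambda\to1$, some $N=(M_*+o(1))R^2L$ satisfies $e(N)/N\le\mu_\infty+(j_*+o(1))c_0/R$.

Set $\bar N=\frac32M_*R^2L$. By Eq. (9) and continuity, $e(N)/N$ attains its minimum on $(0,\bar N]$, and only within $|M-M_*|<\alpha$. Let $\mu_*$ be this minimum and $N_*$ the smallest point where it is attained. Since $\mu_*\to\mu_\infty$, it is negative for small $\omega_z$. ∎

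The proof also gives $N_*\simeq M_*R^2L\propto\omega_z^{-7/4}|\ln\omega_z|^{-3/8}$.

### D. Purity and localization of the droplets

Fix such an $\omega_z$, and let $\delta>0$. Write $\mathcal F[\Psi]$ for $E[\Psi]-\mu_*\|\Psi\|^2$ at $\omega_\rho=0$, and $\mathcal F_0$ for its one-species version. Equation (3) and Proposition 2 give
$$\mathcal F[\Psi]\ge\mathcal F_0[\sqrt n]+\delta\int n_1n_2,\qquad\mathcal F_0[\sqrt n]\ge0\quad\text{if }\|\Psi\|^2\le\bar N.\tag{10}$$
Since $w\ge\frac15\gamma n^{5/2}-Cn$, bounds on the energy and atom number control $\|\nabla\Psi\|$, $\int n^{5/2}$ and $\int z^2n$.

Call $\Phi$ an *optimal droplet* if $\|\Phi\|^2=N_*$ and $\mathcal F[\Phi]=0$.

**Lemma 3.** *If $\|\Psi_k\|^2\to N_*$ and $\mathcal F[\Psi_k]\to0$, then a subsequence converges in $L^2$, after horizontal translations, to an optimal droplet. Every optimal droplet contains exactly one species.*

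*Proof.* Put $\phi_k=|\Psi_k|$, so that $\mathcal F_0[\phi_k]\to0$. Because $\mu_*<0$, $\int\phi_k^4$ stays away from zero. By Lions' lemma [18], a bounded sequence in $H^1$ with this property has mass at least $c$ in some unit ball. The axial trap bounds the height of that ball. After horizontal translations, a subsequence therefore converges weakly and almost everywhere to some $\phi\ne0$.

The Brezis–Lieb lemma [18] splits the local terms of $\mathcal F_0$. It also splits $D$, because $\phi_k^2-\phi^2-(\phi_k-\phi)^2\to0$ strongly and $(\phi_k-\phi)^2\to0$ weakly in $L^2$. Thus
$$\mathcal F_0[\phi_k]=\mathcal F_0[\phi]+\mathcal F_0[\phi_k-\phi]+o(1).$$
Both terms on the right are nonnegative, so $\mathcal F_0[\phi]=0$. The minimality of $N_*$ forces $\|\phi\|^2=N_*$. No mass is lost, so a subsequence of $\Psi_k$ converges in $L^2$. Its limit is optimal by lower semicontinuity.

For an optimal droplet $\Phi$, Eq. (10) gives $n_1n_2=0$ and shows that $|\Phi|$ minimizes $\mathcal F_0$. Hence $|\Phi|$ solves the one-species stationary equation, and it is continuous and strictly positive by Harnack's inequality. The function $\sqrt{n_1}/|\Phi|$ is locally $H^1$ and takes only the values 0 and 1, so it is constant. ∎

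We next separate the droplets from their surroundings. Given points $y_1,\dots,y_K$ of the plane, let
$$d(\boldsymbol\rho)=\min_j|\boldsymbol\rho-y_j|,\qquad X(s)=\int_{d>s}(n+n^{5/2}).$$

**Lemma 4.** *There are $\eta_0,h,c,C>0$, independent of $\omega_\rho$, with the following property. Suppose that $\|\Psi\|^2\le KN_*$, $s\ge1$, $\int_{d>s}n\le\eta_0$, and the discs of radius $s+5h$ about the $y_j$ are disjoint. Let $\Psi_j$ be $\Psi$ cut off smoothly between the distances $s+h$ and $s+2h$ from $y_j$, with density $n^{(j)}$. Then*
$$E[\Psi]-\mu_*\|\Psi\|^2\ge\sum_{j=1}^K\mathcal F[\Psi_j]+I+cX(s+5h)-C[X(s)-X(s+5h)],\tag{11}$$
$$I=\beta\sum_{1\le i<j\le K}D(n^{(i)},n^{(j)})+\frac{\omega_\rho^2}2\sum_{j=1}^K\int\rho^2n^{(j)} .$$

*Proof.* Define an outer piece $\Psi_0$ by a smooth cutoff that vanishes for $d\le s+3h$ and equals 1 for $d\ge s+4h$. Write $\sum_{j\ge0}\Psi_j=\chi\Psi$, and let $T$ be the shell $s<d\le s+5h$.

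We have $\int|\nabla(\chi\Psi)|^2=\int\chi^2|\nabla\Psi|^2-\int n\chi\nabla^2\chi$ and $|w|\le C(n+n^{5/2})$. So cutting raises the local terms by at most $C\int_T(n+n^{5/2})$.

The removed density $n'=(1-\chi^2)n$ lies at distance at least $h$ from the complement of $T$. Splitting $\chi^2n$ into its parts inside and outside $T$ gives
$$D(n,n)-D(\chi^2n,\chi^2n)\ge2D(\chi^2n,n')\ge-2\int_Tn^2-Ch^{-3}\int_Tn .$$
These errors form the last term of Eq. (11).

For the outer piece, put $\phi=|\Psi_0|$. Use $\frac12G\phi^4\le\frac15\gamma\phi^5+C\phi^{10/3}$ and $\int\phi^{10/3}\le C\|\phi\|^{4/3}\|\nabla\phi\|^2$. For small $\eta_0$ these give
$$\mathcal F[\Psi_0]\ge\int\big(|\mu_*|\phi^2+\tfrac15\gamma\phi^5\big).$$
The dipolar interaction of $\Psi_0$ with the inner pieces is at least $-Ch^{-3}\|\phi\|^2$. For large $h$, it is absorbed by half of the first term. What remains is at least $cX(s+5h)$. ∎

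### E. Proof of Theorem 2

Choose $\eta>0$ with $K\eta\le\min(\eta_0,\bar N-N_*,N_*/4)$. By Lemma 3 there is $r_0\ge1$ such that every optimal droplet has more than $N_*-\eta/2$ atoms in some vertical cylinder of radius $r_0$. We call the axis of such a cylinder its centre.

Let $\mathcal A$ be the set of states with the prescribed $N_1,N_2$ for which some $x\in\overline{\mathcal O}$ satisfies
$$\int_{|\boldsymbol\rho-\ell x_j|<r_0}n_{\tau_j}\ge N_*-\eta\qquad(j=1,\dots,K).\tag{12}$$
This set is closed in $L^2$. In the full trap, the energy space embeds compactly in $L^p$ for $2\le p<6$. Hence minimizing sequences in $\mathcal A$ have convergent subsequences, and the set $\mathcal M$ of minimizers is compact. We show that $\mathcal M$ lies in the interior of $\mathcal A$.

*Interaction of distant pieces.* Suppose the pieces have atom numbers $\mathcal N_j$, bounded $\int z^2n$, and supports within $3\sqrt\ell$ of the axes $\ell x_j$. At horizontal distance $\rho$ and vertical distance $z$, the kernel of $D$ is $[1+O(z^2/\rho^2)]/(4\pi\rho^3)$. Therefore
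$$I=\frac\beta{4\pi\ell^3}\sum_{i<j}\frac{\mathcal N_i\mathcal N_j}{|x_i-x_j|^3}+\frac{\omega_\rho^2\ell^2}2\sum_j\mathcal N_j|x_j|^2+o(\ell^{-3}).\tag{13}$$
In particular $I=O(\ell^{-3})$. If all $\mathcal N_j\to N_*$, the definition of $\ell$ gives $I=N_*\omega_\rho^2\ell^2[W(x)+o(1)]$.

*Upper bound.* Apply Lemma 4, with $K=1$ and $\omega_\rho=0$, to an optimal droplet. The left side of Eq. (11) vanishes, so $X(s+5h)\le X(s)\,C/(C+c)$ for large $s$. Thus $X$ decays exponentially, and so does the value of $\mathcal F$ on the cut-off droplet.

Cut the droplet at $s=\sqrt\ell$ and renormalize it to $N_*$ atoms. Place a copy of species $\tau_j$ at each $\ell x_j$, with $x\in\mathcal C$. This state lies in $\mathcal A$, so
$$\min_{\mathcal A}E\le KN_*\mu_*+N_*\omega_\rho^2\ell^2[W_{\mathcal C}+o(1)].\tag{14}$$

*Lower bound.* Let $\Psi\in\mathcal M$, with $x$ as in Eq. (12), and put $y_j=\ell x_j$. For $r_0\le s\le2\sqrt\ell$, at most $K\eta$ atoms lie in $d>s$, and each inner piece holds at most $N_*+(K-1)\eta\le\bar N$ atoms. So Lemma 4 applies and $\mathcal F[\Psi_j]\ge0$. Equations (11), (13) and (14) give
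$$X(s+5h)\le\frac C{C+c}X(s)+C'\ell^{-3}.$$
Iterating from $s=r_0$ yields $X(\sqrt\ell)=O(\ell^{-3})$. The interval $[\sqrt\ell,2\sqrt\ell]$ contains of order $\sqrt\ell$ disjoint shells, so one of them has
$$X(s)-X(s+5h)=O(\ell^{-7/2}).$$
Fix this $s$. Then $\mathcal F[\Psi_j]\to0$ for every $j$, and $\sum_j\mathcal N_j\to KN_*$.

Every limit point of $\mathcal N_j$ lies in $[N_*-\eta,\bar N]$ and satisfies $e(N)=\mu_*N$. It is therefore at least $N_*$. Since the sum is fixed, $\mathcal N_j\to N_*$ for every $j$. This is the step that rules out the transfer of atoms between droplets.

Equations (11), (13) and (14) now give
$$\sum_j\mathcal F[\Psi_j]+cX(s+5h)+N_*\omega_\rho^2\ell^2[W(x)-W_{\mathcal C}]\le o(\ell^{-3}).$$
Every term on the left is nonnegative, so each is $o(\ell^{-3})$. Hence $x$ approaches $\mathcal C$. Together with Eqs. (10), (11) and (14), this proves Eq. (5).

By Lemma 3, each $\Psi_j$ is within $o(1)$ of a single-species optimal droplet with some centre $y_j'$. Condition (12) forces that species to be $\tau_j$. It also forces $|y_j'-y_j|\le2r_0$, because both cylinders contain more than half of the droplet. This proves (b).

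*Local minimality and stability.* For large $\ell$, the configuration $y'/\ell$ lies in $\mathcal O$ and satisfies Eq. (12) with strict inequalities. So $\mathcal A$ contains all states near $\Psi$ with the same atom numbers. Thus $\Psi$ is a local minimizer and a stationary state. Replacing $\psi_i$ by $|\psi_i|$ preserves $\mathcal A$ and does not raise $E$, so $\mathcal M$ contains nonnegative states.

For stability we use the argument of Cazenave and Lions [19]. Take a small neighbourhood of $\mathcal M$ whose closure, at the prescribed atom numbers, lies in $\mathcal A$. Suppose that solutions with initial data converging to $\mathcal M$ reached its boundary. After renormalization of the atom numbers, the exit states would form a minimizing sequence in $\mathcal A$ that stays away from $\mathcal M$. This contradicts compactness, and (a) follows.

Finally, absorb changes of $N_i$ into the coefficients by rescaling $\psi_i$. Each perturbation in (c) then changes $E$ on $\mathcal A$ by at most a small multiple of $E+C$. As the perturbation vanishes, the perturbed minimizers over $\mathcal A$ form a minimizing sequence for $E$. They converge to $\mathcal M$, so they are interior points of $\mathcal A$. This proves (c). ∎

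## IV. Summary and discussion

We have proved that arrays of single-species droplets exist as stable states of a symmetric dipolar mixture with the complete LHY interaction. Any number of droplets is possible, and the species can be assigned freely to the sites of any stable cluster. The spacing scales as $\omega_\rho^{-2/5}$. By Eq. (5), all assignments on a given cluster have the same energy through order $\ell^{-3}$.

The threshold $a_{12}=a$ is exact. Above it, however slightly, the arrays exist once the radial trap is weak enough. At or below it, no trap supports them as stable real states.

The type of state proposed in Ref. [9] thus exists, but for equal masses it does not occur at the scattering lengths used there. Proposition 1 shows that the isotopic mass difference does not restore it for dense states of low energy. Reference [9] does not tabulate energies, so we have not applied that bound to its individual figures.

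The results have the following limits:

- Theorem 2 gives no numerical bound on the trap frequencies.
- Part (c) does not quantify the admissible mass difference.
- The states are local minimizers, and we do not claim that they are ground states.
- We have not shown that square arrays are stable clusters, nor studied phase coherence between droplets.

The interspecies resonance reported in Ref. [5] offers a way to tune $a_{12}$ through the threshold and test these predictions.
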